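\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{theo}[lemm]{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\Qb}{\overline{\mathbb Q}}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Flat bundles with real holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Deligne and Sullivan proved that a flat complex vector bundle over a finite complex is trivial on a finite cover. This is false for real bundles. We prove a replacement that holds for every connected linear semisimple Lie group $G$. There is a canonical $G$-bundle over a complex with only even-dimensional cells, and a characteristic class that vanishes on it vanishes virtually on every flat $G$-bundle. This applies to classes with finite coefficients, to integral classes of even degree, and to associated bundles. For stable classes of real vector bundles the criterion is also necessary. In particular, the virtual relations among the Stiefel--Whitney classes of flat bundles are generated by $w_{2i+1}$ and $w_{2i}^2$. Finally, we show that virtual triviality fails even for real bundles with holonomy in $SL_n(\Z)$.
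\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected Lie group and $G^\delta$ the same group made discrete. A principal $G$-bundle with classifying map $f:X\to BG$ is {\sl flat} when $f$ lifts to $BG^\delta$. Unless we say otherwise, the base $X$ of a flat bundle is a finite connected $CW$-complex. By a {\sl characteristic class} we mean any map $c:BG\to T$. It {\sl vanishes} on the bundle if $cf$ is null-homotopic, and it {\sl vanishes virtually} if this holds on some finite cover of $X$. When $c$ is the identity of $BG$, the second condition says that the bundle is {\sl virtually trivial}.

Flat $GL_n(\C)$-bundles are virtually trivial by a theorem of Deligne and Sullivan \cite{DS}. Chatterji, Mislin and Pittet \cite{CMP} extended this to every connected complex or amenable Lie group whose real characteristic classes of positive degree vanish on flat bundles. For real groups there are further obstructions: Millson \cite{Millson} and Deligne \cite{Deligne} found flat $SL_n(\R)$-bundles whose second Stiefel--Whitney class survives on all finite covers.

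\emph{What remains of the Deligne--Sullivan theorem when the holonomy is real?}

We need two definitions. A space $T$ is {\sl admissible} if it is simply connected and its homotopy groups are finitely generated, and finite in odd degrees. Examples are $K(\Z/m,i)$ for $i\ge2$, $K(\Z,2i)$, $BSO$, and $BH$ for any connected Lie group $H$.

Now let $G$ be a connected semisimple Lie group which is linear, that is, has a faithful finite-dimensional representation. Write the compact dual of its symmetric space as $U/K$. Here $U$ is the simply connected compact form of the complexified Lie algebra, and $K$ is the fixed group of the Cartan involution $\theta$. Let $\cF_G$ be the homotopy fibre of the Cartan embedding
$$U/K\to U,\qquad uK\mapsto u\,\theta(u)^{-1}.$$
We pull back the $K$-bundle $U\to U/K$ to $\cF_G$ and extend its structure group along the natural map $K\to G$. The result is the {\sl canonical $G$-bundle}. Up to homotopy, $\cF_G$ is a complex of finite type with cells in even dimensions only (Lemma \ref{even}).

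\begin{theo}\label{main}
Let $G$ be a connected linear semisimple Lie group, $T$ an admissible space and $c:BG\to T$ a characteristic class. If $c$ vanishes on the canonical bundle over each skeleton of $\cF_G$, then $c$ vanishes virtually on every flat $G$-bundle.
\end{theo}

For compact or complex $G$ the canonical bundle is trivial. Taking $T=BG$ then gives back the semisimple case of \cite{CMP}, which is one ingredient of our proof. Applied to the complexification, that result says that a flat $G$-bundle is virtually induced from $U/K$; Okun \cite{Okun} used this to construct tangential maps. The gain in Theorem \ref{main} is that $\cF_G$, unlike $U/K$, has no torsion and no odd cohomology. This lets us decide which integral classes of even degree vanish virtually.

\begin{coro}\label{linear}
For a connected semisimple Lie group $G$ with finite centre, the following are equivalent.
\begin{enumerate}
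\item $G$ is linear.
\item Every class of even degree in $H^*(BG,\Z)$ with zero image in $H^*(BG^\delta,\R)$ vanishes virtually on every flat $G$-bundle.
\end{enumerate}
In this case every class of odd degree in $H^*(BG,\Z/m)$ also vanishes virtually on every flat $G$-bundle.
\end{coro}

For example, every closed locally symmetric manifold of non-compact type has a finite cover whose odd Stiefel--Whitney classes are all zero. Integral classes of odd degree need not vanish virtually, so the admissibility of $T$ cannot be dropped (see the end of Section \ref{last}).

For stable classes of real vector bundles, Theorem \ref{main} is the whole truth. Call a finite connected $CW$-complex {\sl even} if all its cells have even dimension.

\begin{theo}\label{sharp}
For $T$ admissible and $c:BSO\to T$, the following are equivalent.
\begin{enumerate}
\item $c$ vanishes virtually on every flat oriented real vector bundle.
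\item $c$ vanishes on every real vector bundle over an even complex whose complexification is stably trivial.
\end{enumerate}
\end{theo}

\begin{coro}\label{SW}
A polynomial in the Stiefel--Whitney classes vanishes virtually on every flat real vector bundle if and only if it lies in the ideal generated by $w_1,w_3,w_5,\dots$ and $w_2^2,w_4^2,w_6^2,\dots$.
\end{coro}

The obstruction of Millson and Deligne disappears for integral holonomy. Indeed $K_2(\Z)\cong K_2(\Z/4)$, so $w_2$ is zero on the congruence subgroup of level $4$. One might therefore hope that the Deligne--Sullivan theorem holds for real bundles with integral holonomy. It does not.

\begin{theo}\label{integral}
For all large $n$, the standard flat real vector bundle over a finite $19$-skeleton of $BSL_n(\Z)$ is stably non-trivial on every finite cover.
\end{theo}

We do not prove the converse of Theorem \ref{main} for a fixed group $G$. In particular, we do not obtain the list, asked for in \cite{CMP}, of all Lie groups whose flat bundles are virtually trivial.

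Here is the idea of the proof of Theorem \ref{main}. We may take the holonomy to be defined over a real number field. The complexified bundle is then a homotopy fixed point for the Galois action on the completed classifying space. As in \cite{DS}, the fixed point structure for a Frobenius element becomes trivial on a congruence cover. By Chebotarev's theorem, complex conjugation is a limit of Frobenius elements. So its fixed point structure becomes trivial to any finite order of approximation, and $\cF_G$ is the universal space on which it is trivial. Frobenius fixed points go back to Quillen \cite{Quillen}. Treating real places and finite primes together in \'etale homotopy is an idea of Dwyer and Friedlander \cite{DF2}.

For Theorems \ref{sharp} and \ref{integral} we compare congruence subgroups with relative algebraic $K$-theory. This method comes from Charney \cite{Charney} and Calegari \cite{Calegari}.

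Section \ref{fibre} describes the space $\cF_G$, and Section \ref{frob} contains the arithmetic argument. Theorem \ref{main} and Corollary \ref{linear} are deduced in Sections \ref{pfmain} and \ref{pfcor}. Section \ref{cong} treats congruence subgroups, and Section \ref{last} proves the remaining statements.

\section{The fibre of the Cartan embedding}\label{fibre}

In this section and the next, $\bG$ is a simply connected semisimple algebraic group over $\R$. We put $G=\bG(\R)$, $G_\C=\bG(\C)$ and $\cF=\cF_G$, and we write $\sigma$ for complex conjugation. Then $U$ is a $\sigma$-stable maximal compact subgroup of $G_\C$, and $\theta=\sigma|_U$. The group $K$ is connected, and it is maximal compact in $G$. The first lemma is an application of the Morse theory of Bott and Samelson.

\begin{lemm}\label{even}
The space $\cF$ is homotopy equivalent to a connected $CW$-complex with finitely many cells in each even dimension and none in odd dimensions.
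\end{lemm}

\begin{proof}
Give $U$ a bi-invariant metric and let it act on itself by $u\cdot x=ux\theta(u)^{-1}$. The orbit of $1$ is the image of the Cartan embedding. So $\cF$ is equivalent to the space of paths from any chosen point to this orbit.

This is the action of one symmetric subgroup of $U\times U$ on the quotient by another, so it is variationally complete \cite{Hermann}. For such actions Bott and Samelson \cite{BS} prove the following. Let $x_0$ lie on an orbit of maximal dimension. The space of paths from $x_0$ to a given orbit has one cell for each geodesic from $x_0$ that ends orthogonally on that orbit. The dimension of the cell is the sum of the defects of the interior points of the geodesic. The defect of $x$ is $\dim U_x-\dim U_{x_0}$, where $U_x$ is the stabilizer.

The Lie algebra $\mathfrak u_x$ of $U_x$ is the fixed space of $\operatorname{Ad}(x)\theta$. Its right translate by $x$ is the normal space to the orbit of $x$. Let $S$ be a maximal torus of $K$, with Lie algebra $\mathfrak s$, and let $x\in S$. Then $\mathfrak u_x$ is an $S$-module. Its fixed part is the centralizer of $S$ in the Lie algebra of $K$, which is $\mathfrak s$. Hence $\dim U_x-\dim S$ is even.

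On a non-trivial weight space of $S$, with character $\lambda$, the eigenvalues of $\operatorname{Ad}(x)\theta$ are $\pm\lambda(x)$. So $\mathfrak u_{x_0}=\mathfrak s$ for a generic $x_0\in S$. A geodesic orthogonal to one orbit is orthogonal to every orbit it meets. Therefore all such geodesics from $x_0$ lie in $S$. In particular every orbit meets $S$, and the orbit of $x_0$ has maximal dimension. All the defects that occur are thus even.

Finally, $U$ is $2$-connected and $U/K$ is simply connected. So $\cF$ is simply connected of finite type, and there are finitely many cells in each dimension.
\end{proof}

Let $\Eq(a,b)$ denote the homotopy equalizer of two parallel maps. Put
$$Z=BG_\C,\qquad Y=\Eq(\mathrm{id}_Z,\sigma).$$
A point of $Y$ is a point $z\in Z$ with a path from $z$ to $\sigma z$. Constant paths give a map $BG\to Y$ over $Z$. A subscript $\Q$ on a space denotes rationalization.

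\begin{lemm}\label{Y}
The space $Y$ is simply connected of finite type. The map from the homotopy fibre of $BG\to Y$ to that of $BG\to Z$ is $\cF\to U/K$. Moreover, the map $U/K\to BG_\Q$ lifts to $\cF_\Q$.
\end{lemm}

\begin{proof}
The space $Y$ is the Borel construction of the action $g\cdot x=gx\sigma(g)^{-1}$ of $G_\C$ on itself. The map $BG\to Y$ is induced by the inclusion of the orbit $G_\C/G$ of $1$. This inclusion is homotopy equivalent to the Cartan embedding, which gives the first two assertions.

Choose polynomial generators of $H^*(Z,\Q)$ which are eigenvectors of $\sigma$. They identify $Z_\Q$ with a product of spaces $K(\Q,2i)$, on each of which $\sigma$ is $\pm1$. So $Y_\Q$ is the product of the spaces $K(\Q,2i)\times K(\Q,2i-1)$, one for each sign $+$, and its even generators come from $Z$. These vanish on $U/K$. The odd generators vanish already on $BG$, which has no odd rational cohomology. Thus $U/K\to BG_\Q\to Y_\Q$ is null-homotopic.
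\end{proof}

\section{Complex conjugation and Frobenius}\label{frob}

Fix a prime $p$. A space is {\sl $p$-finite} if it has finitely many components and finitely many non-zero homotopy groups, all of them finite $p$-groups. We work in the $\infty$-category of {\sl $p$-profinite spaces}, the pro-objects of $p$-finite spaces \cite{Lurie}. All limits are homotopy limits. We use the following standard facts.

\begin{enumerate}
\item[(a)] If $W$ is $p$-finite, then $\Map(\varprojlim P_i,W)=\varinjlim\Map(P_i,W)$ for cofiltered limits. Every $p$-profinite space $P$ is the cofiltered limit of the $p$-finite spaces $W$ equipped with a map $P\to W$.
\item[(b)] Every space $B$ has a $p$-profinite completion $\widehat B$. If $B$ is simply connected of finite type, then $\widehat B$ has homotopy groups $\pi_i(B)\otimes\Z_p$ and its underlying space is Sullivan's $p$-adic completion. Hence completion preserves homotopy pull-back squares of such spaces.
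\end{enumerate}

For a simplicial scheme $\mathcal Y$ and a $p$-finite $W$, let $\Sect(\mathcal Y,W)$ be the space of sections of the constant \'etale sheaf with value $W$. The $p$-profinite \'etale homotopy type $\Pi(\mathcal Y)$ is characterized by $\Map(\Pi(\mathcal Y),W)=\Sect(\mathcal Y,W)$. It is functorial for all morphisms of schemes, and it is a point for the spectrum of a strictly henselian local ring. We need three more facts \cite{Friedlander,FP}.

\begin{enumerate}
\item[(c)] If $\mathcal Y$ is degreewise of finite type over a number field $k$, then $\Sect(\mathcal Y_{\Qb},W)$ is the colimit of the spaces $\Sect(\mathcal Y_L,W)$ over the finite extensions $L$ of $k$.
\item[(d)] For such a $\mathcal Y$, the natural maps $\widehat{\mathcal Y(\C)}\to\Pi(\mathcal Y_\C)\to\Pi(\mathcal Y_{\Qb})$ are equivalences. If $k\subset\R$, they are equivariant for complex conjugation.
\item[(e)] Let $R\subset\Qb$ be a strict henselization of a ring of algebraic integers at a prime not dividing $p$, with residue field $\overline\F$. For a semisimple group scheme $\mathbf H$ over $R$, the maps $\Pi(B\mathbf H_{\Qb})\to\Pi(B\mathbf H_R)\leftarrow\Pi(B\mathbf H_{\overline\F})$ are equivalences.
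\end{enumerate}

\begin{prop}\label{key}
Let $W_0$ be $p$-finite and let $e:U/K\to W_0$ be null-homotopic on $\cF$. Let $f:X\to BG$ classify a flat bundle. Then there is a finite cover $X'$ of $X$ and a lift $X'\to\widehat{U/K}$ of $X'\to\widehat{BG}$ whose composite with $e$ is null-homotopic.
\end{prop}

\begin{proof}
{\sl Step 1: passage to a finite stage.} For a map $u:\widehat Z\to W$ to a $p$-finite space, put $Y_u=\Eq(u,u\sigma)$. Let $\cF_u$ be the fibre of $\widehat{BG}\to Y_u$ over the image of the base point. By (b) and Lemma \ref{Y}, the projection $Y_u\to\widehat Z$ induces a map $\cF_u\to\widehat{U/K}$ over $\widehat{BG}$. By (a) and (b),
$$\widehat Y=\varprojlim_u Y_u,\qquad \widehat\cF=\varprojlim_u\cF_u .$$
So by (a) we can fix a $u$ such that $e$ is null-homotopic on $\cF_u$. It now suffices to find a finite cover on which $X\to Y_u$ is homotopic to the constant map at the base point.

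{\sl Step 2: an arithmetic model.} The group $\bG$ is defined over the field of real algebraic numbers. So is the real algebraic set $\operatorname{Hom}(\pi_1X,G)$, and each of its path components therefore contains an algebraic point. Deforming the holonomy does not change the bundle. We may thus assume that the holonomy lies in $\bG(A)$, where $A$ is a ring of $S$-integers in a number field $k\subset\R$. We also arrange that $1/p\in A$ and that $\bG$ is a semisimple group scheme over $A$.

Let $X_+$ be $X$ with a disjoint base point. Represent it by a finite simplicial set with a simplicial map to the nerve of $\bG(A)$. For every $A$-algebra $R$ we get a map
$$X_+\times\Spec R\to B\bG_R,$$
natural in $R$. Hence $R\mapsto\Pi(B\bG_R)$ is a functor from strictly henselian $A$-algebras to $p$-profinite spaces {\sl under $X_+$}. By (d) we identify $\widehat Z$ with $\Pi(B\bG_{\Qb})$. Then $\Gal(\Qb/k)$ acts on $\widehat Z$ under $X_+$.

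We regard $W$ as a space under $X_+$ by means of $u$. For each $\gamma\in\Gal(\Qb/k)$, the equalizer $\Eq(u,u\gamma)$ is again a space under $X_+$. Up to equivalence it depends only on the homotopy class of $u\gamma$ under $X_+$. For $\gamma=\sigma$ it is $Y_u$, with the base point and the map from $X$ of Step 1, by the naturality in (d).

{\sl Step 3: continuity.} For an algebraic extension $L$ of $k$, let $\Psi(L)$ be the fibre of
$$\Sect(B\bG_L,W)\to\Sect(X_+\times\Spec L,W)$$
over the section defined by the structure map $X_+\to W$. This is a functor of the $k$-algebra $L$, and $\Psi(\Qb)$ is the space of maps $\widehat Z\to W$ under $X_+$. Because $X$ is finite, (c) applies to both terms. So $\Psi(\Qb)$ is the colimit of the $\Psi(L)$ with $L$ finite over $k$.

The component of $u$ therefore comes from $\Psi(L)$ for some finite Galois extension $L$, and it is fixed by $\Gal(\Qb/L)$. Consequently
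\begin{equation}\label{close}
Y_u\simeq\Eq(u,u\gamma)\ \text{ under $X_+$, whenever }\gamma|_L=\sigma|_L .
\end{equation}

{\sl Step 4: choice of a prime.} By Chebotarev's theorem, $\sigma|_L$ is the Frobenius element of a prime of $L$ lying over a maximal ideal $\mathfrak q$ of $A$. Extend this prime to $\Qb$ and choose $\gamma$ in its decomposition group with $\gamma|_L=\sigma|_L$. Then $\gamma$ preserves the corresponding strict henselization $R\subset\Qb$. It acts on the residue field $\overline\F$, fixing the finite field $\F=A/\mathfrak q$.

By (e), $\widehat Z$ is equivalent to $\Pi(B\bG_{\overline\F})$ under $X_+$, compatibly with $\gamma$. The map $X_+\times\Spec\overline\F\to B\bG_{\overline\F}$ factors $\gamma$-equivariantly through $B\bG(\F)\times\Spec\overline\F$. So the pointed map $X_+\to\Eq(\mathrm{id}_{\widehat Z},\gamma)$ factors through the classifying space of the finite group $\bG(\F)$.

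Let $X'$ be the cover defined by the kernel of $\pi_1X\to\bG(\F)$. Then $X'\to\Eq(\mathrm{id}_{\widehat Z},\gamma)\to\Eq(u,u\gamma)$ is homotopic to the constant map at the base point. By \eqref{close}, so is $X'\to Y_u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

Since $G$ is linear, it is the quotient of $\bG(\R)$ by a finite central subgroup, with $\bG$ simply connected. The preimage in $\bG(\R)$ of the holonomy group is finitely generated and linear, hence residually finite. So the holonomy lifts to $\bG(\R)$ on a finite cover, and we may assume $G=\bG(\R)$.

Let $f:X\to BG$ classify the flat bundle and let $d=\dim X$. We may replace $T$ by its $d$-th Postnikov stage. Then $c$ is null-homotopic on the whole of $\cF$.

\begin{lemm}\label{factor}
The restriction of $c$ to $U/K$ factors through a map $e:U/K\to T'$ which is null-homotopic on $\cF$, where $T'$ is simply connected and has finitely many non-zero homotopy groups, all finite.
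\end{lemm}

\begin{proof}
Let $T_\tau$ be the homotopy fibre of $T\to T_\Q$. Its homotopy groups are torsion groups and vanish above degree $d$. By the last assertion of Lemma \ref{Y}, the map $U/K\to T_\Q$ is null-homotopic. So $U/K\to T$ lifts to $T_\tau$.

The homotopy groups of $\Omega T_\Q$ lie in odd degrees, because $T$ is admissible. By Lemma \ref{even}, $[\cF,\Omega T_\Q]$ is therefore a single point. The exact sequence
$$[\cF,\Omega T_\Q]\to[\cF,T_\tau]\to[\cF,T]$$
shows that our lift is null-homotopic on $\cF$. It thus extends to the mapping cone $P$ of $\cF\to U/K$, which is simply connected of finite type.

The kernel of $\pi_2P\to\pi_2T_\tau$ is finitely generated and of finite index. Kill it by attaching finitely many $3$-cells, and extend the map to $T_\tau$ over them. Do the same for $\pi_3,\dots,\pi_d$ in turn. The $d$-th Postnikov stage of the resulting space is the required $T'$.
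\end{proof}

By Sullivan's Hasse principle \cite[Theorem 3.2]{Sullivan}, a map from a finite complex to a simply connected space of finite type is null-homotopic if it becomes so in every $p$-adic completion of the target. Let $\Sigma$ be the finite set of primes dividing the order of some homotopy group of $T'$.

The flat $G_\C$-bundle associated with $f$ is virtually trivial \cite[Lemma 2.2]{CMP}. So $f$ lifts to $U/K$ on some finite cover $X_0$, and $cf$ factors through $T'$ on $X_0$. For $p\notin\Sigma$ the $p$-adic completion of $T'$ is contractible. Hence $X_0\to\widehat T$ is null-homotopic for all these $p$.

For $p\in\Sigma$, the completion $\widehat{T'}$ is $p$-finite. Apply Proposition \ref{key} to $U/K\to\widehat{T'}$. Since $\widehat{U/K}\to\widehat T$ factors through $\widehat{T'}$, we get a finite cover $X_p$ such that $X_p\to\widehat T$ is null-homotopic.

On a common finite cover of $X_0$ and of the $X_p$, $p\in\Sigma$, the map $cf$ is null-homotopic at every prime. It is therefore null-homotopic. \hfill$\square$

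\section{Proof of Corollary \ref{linear}}\label{pfcor}

Suppose that $G$ is linear. The kernel of $H^*(BG,\R)\to H^*(BG^\delta,\R)$ is the ideal generated by the classes of positive degree coming from the complexification \cite[Appendix]{Milnor}. These classes vanish on $U/K$, hence on $\cF_G$. By Lemma \ref{even}, $H^*(\cF_G,\Z)$ is torsion-free and $H^*(\cF_G,\Z/m)$ is zero in odd degrees. So Theorem \ref{main} gives both (2) and the last assertion of the corollary.

The converse rests on the phenomenon discovered by Deligne \cite{Deligne}. We recall the argument in the case we need.

\begin{lemm}\label{deligne}
Let $\Lambda$ be the preimage of $SL_2(\Z[1/6])$ in the connected $m$-fold cover of $SL_2(\R)$, and let $C\cong\Z/m$ be the kernel of the covering. Every subgroup of finite index in $\Lambda$ contains $C$.
\end{lemm}

\begin{proof}
Let $x(a)$ and $y(a)$ be the lifts of the upper and lower unipotent one-parameter subgroups. The elements $x(a)$ and $y(a)$ with $a\in\Z[1/6]$ generate $\Lambda$, because $(x(1)y(-1)x(1))^4$ generates $C$. Conjugation by a lift of $\operatorname{diag}(2,1/2)$ multiplies $a$ by $4^{\pm1}$. Hence $\Lambda$ is perfect.

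Let $\Lambda_0$ be a normal subgroup of finite index. By the congruence subgroup property \cite{Serre}, we may shrink it so that its image in $SL_2(\Z[1/6])$ is the principal congruence subgroup of some level $N$ prime to $6$. Then $\Lambda/\Lambda_0$ is a perfect central extension of $SL_2(\Z/N)$ by $C/(C\cap\Lambda_0)$. The Schur multiplier of $SL_2(\Z/N)$ is trivial \cite{Beyl}, so $C\subset\Lambda_0$.
\end{proof}

Now suppose that $G$ is not linear. Let $\bG$ be the simply connected algebraic group with the same Lie algebra. The subgroup $\pi_1(\bG(\R))$ of the universal cover of $G$ has non-trivial image in $G$. Otherwise $G$ would be a central quotient of $\bG(\R)$, and so linear.

We claim that $\pi_1(\bG(\R))$ is generated by the images of $\pi_1(SL_2(\R))$ under homomorphisms $SL_2(\R)\to\bG(\R)$. It is a quotient of $\pi_1(S)$, for $S$ a maximal torus of $K$. Choose a $\theta$-stable system of simple roots for the maximal torus of $U$ containing $S$. Then $\pi_1(S)$ is spanned by the coroots $\alpha^\vee$ with $\theta\alpha=\alpha$ and the sums $\alpha^\vee+\theta\alpha^\vee$. Each of these generators is either the coroot of a $\theta$-fixed root or a sum of two orthogonal simple coroots exchanged by $\theta$. The corresponding loop lies in the image of $SU(2)$, $SL_2(\R)$ or $SL_2(\C)$. The first and last of these groups are simply connected, which proves the claim.

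It follows that, for some $m>1$, there is a homomorphism from the $m$-fold cover of $SL_2(\R)$ to $G$ which is injective on $C$. Let $C_0\subset C$ have prime order. Take a faithful unitary representation of a maximal compact subgroup of $G$ containing $C_0$. One of its Chern classes has a non-nilpotent restriction to $BC_0$. Let $c\in H^*(BG,\Z)$ be a power of that class of degree greater than $\dim G$.

Real characteristic classes of flat bundles are given by invariant forms on the symmetric space, so $c$ is zero in $H^*(BG^\delta,\R)$. By Lemma \ref{deligne}, however, $c$ is non-zero on every subgroup of finite index in $\Lambda$. The space $B\Lambda$ has a model with finite skeleta \cite{BorelSerre}. The flat bundle over the skeleton of dimension $\deg c$ violates (2). \hfill$\square$

\section{Congruence subgroups and $K$-theory}\label{cong}

Write $\Gamma_n(N)$ for the kernel of $SL_n(\Z)\to SL_n(\Z/N)$. A map $x:E\to BSL(\Z)^+$ has an underlying stable real bundle $x_\R:E\to BSO$. It also has a reduction $E\to BSL(\Z/N)^+$ modulo each $N$.

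\begin{lemm}\label{compare}
For each $d$ there is an $n_0$ such that the following holds for all $n\ge n_0$ and all $N\ge3$. Let $E$ be a connected finite complex of dimension at most $d$. Let $x:E\to BSL(\Z)^+$ have null-homotopic reduction modulo every power of $N$. Let $c:BSO\to T$, where $T$ is simply connected and $\pi_iT=0$ for $i>d$. If $c$ vanishes on the standard bundle over $B\Gamma_n(N)$, then $c$ vanishes on $x_\R$.
\end{lemm}

\begin{proof}
Put $Q_j=SL_n(\Z/N^j)$ and $B_j=B\Gamma_n(N^j)$. Using a functorial plus construction, let $\Phi_j$ be the homotopy fibre of $BSL_n(\Z)^+\to BQ_j^+$. There is a map of towers $B_j\to\Phi_j$. Fix an abelian group $M$ and put
$$\mathcal H^t_n=\varinjlim_j H^t(\Gamma_n(N^j),M).$$

We use Iwasa's stability theorem \cite{Iwasa}, applied to the pro-ring $\{N^j\Z\}_j$, which is Tor-unital by \cite{Morrow}. It says that
$$\{H_t(\Gamma_n(N^j),\Z)\}_j\to\{H_t(\Gamma_{n+1}(N^j),\Z)\}_j$$
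is an isomorphism of pro-groups for large $n$. The bound depends only on $t$ and on the stable range of $\Z$, and not on $N$. So for $t\le d$ and $n\geq n_0$, the restriction $\mathcal H_n^t\to\mathcal H_{n-2}^t$ is injective. The elementary matrix $e_{n-1,n}(1)$ centralizes $SL_{n-2}(\Z)$, and hence acts trivially on $\mathcal H_n^t$. So does its normal closure, which is $SL_n(\Z)$.

Compare the Serre spectral sequences of
$$B_j\to BSL_n(\Z)\to BQ_j\quad\text{and}\quad\Phi_j\to BSL_n(\Z)^+\to BQ_j^+,$$
and pass to the colimit over $j$. The abutments agree. The $E_2$-terms are the continuous cohomology groups of $\varprojlim Q_j$ with coefficients in $\mathcal H_n^t$ and in $\varinjlim H^t(\Phi_j,M)$ respectively. For $t\le d$ both modules are trivial. By Zeeman's comparison theorem, the map between them is an isomorphism for $t\le d$. Thus
$$\varinjlim_jH^t(\Phi_j,B_j;M)=0\qquad(t\le d).$$

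The obstructions to extending a null-homotopy of $c$ from $B_j$ to $\Phi_j$ lie in the groups $H^t(\Phi_j,B_j;\pi_tT)$ with $t\le d$. Each of them dies when $j$ is increased. So $c$ vanishes on $\Phi_j$ for some $j$.

Finally, enlarge $n_0$ so that $BSL_n(R)^+\to BSL(R)^+$ is $(d+1)$-connected for $R=\Z$ and all its quotients \cite{vdK}. Then $x$ lifts to $BSL_n(\Z)^+$, and the lift is null-homotopic in $BQ_j^+$. So $x$ lifts to $\Phi_j$, and $c$ vanishes on $x_\R$.
\end{proof}

For an even complex $E$ and a ring $R$, write $\widetilde K_R(E)$ for the abelian group of pointed homotopy classes of maps $E\to BGL(R)^+$. Such an $E$ is simply connected. So for the rings considered here, these maps lift uniquely to the universal cover $BSL(R)^+$. We write $\widetilde K$ and $\widetilde{KO}$ for reduced topological $K$-theory. Note that $\widetilde K^0(E)$ is torsion-free and $\widetilde K^{-1}(E)=0$.

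\begin{lemm}\label{lift}
Let $E$ be an even complex and let $\xi\in\widetilde{KO}^0(E)$ have zero complexification. Then there is an $x\in\widetilde K_\Z(E)$ with $2x=0$ and $x_\R=\xi$. Its reduction modulo every odd integer is zero.
\end{lemm}

\begin{proof}
The group $\widetilde K_\Z(E)$ is finitely generated. By the localization sequence, it agrees with $\widetilde K_{\Z[1/2]}(E)$ after tensoring with $\Z_2$. After $2$-adic completion, $BGL(\Z[1/2])^+$ is the homotopy pull-back of
$$BO\to BU\leftarrow BGL(\F_3)^+,$$
and the projection to $BO$ is the standard map. This model is due to B\"okstedt and to Dwyer and Friedlander \cite{DF2}; that it is correct follows from \cite{RW}. Since $\widetilde K^{-1}(E)=0$, the sequence
$$0\to\widetilde K_\Z(E)\to\widetilde{KO}^0(E)\oplus\widetilde K_{\F_3}(E)\to\widetilde K^0(E)$$
is exact after tensoring with $\Z_2$. The class $2\xi$ is the realification of $\xi\otimes\C$, so it is zero. Hence $(\xi,0)$ is the image of an element $x$ with $2x=0$.

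Let $q$ be an odd prime. The space $BGL(\F_q)^+$ is the homotopy fibre of $\psi^q-1$ on $BU$ \cite{Quillen}. So the finite group $\widetilde K_{\F_q}(E)$ embeds in $\widetilde K^0(E)$, and is zero. The groups $\widetilde K_{\Z/q^a}(E)$ have the same $2$-primary part as $\widetilde K_{\F_q}(E)$. Thus $x$ maps to zero in all of them.
\end{proof}

Reduction modulo powers of $2$ is more delicate, and we treat one example. Let $E_0=S^{10}\cup e^{18}$ be the double suspension of the Cayley projective plane. Let $\kappa:E_0\to S^{18}$ collapse the bottom cell.

\begin{lemm}\label{local}
If $\mu\in K_{18}(\Z)$ and $2\mu=0$, then $\kappa^*\mu\in\widetilde K_\Z(E_0)$ has zero reduction modulo every power of $2$.
\end{lemm}

\begin{proof}
The group $\widetilde K_{\Z/2^a}(E_0)$ is finite, and reduction factors through $\Z_2$. So it suffices to show that $\kappa^*\mu$ is zero in the $2$-completed $K$-theory of $\Z_2$. In degrees at least $2$, this agrees with the $2$-completed $K$-theory of $\Q_2$, by localization. That in turn agrees with the $2$-adic \'etale $K$-theory of $\Q_2$ \cite{RW}. For an even complex $E$, write $L(E)$ for the corresponding reduced group in degree zero.

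Put $D=\Gal(\overline{\Q}_2/\Q_2)$ and $M(E)=\widetilde K^0(E)\otimes\Z_2$. The $2$-adic \'etale $K$-theory of $\overline\Q_2$ is $2$-adic topological $K$-theory. An element $\gamma\in D$ acts on its $2i$-th homotopy group by $\chi(\gamma)^i$, where $\chi:D\to\Z_2^\times$ is the cyclotomic character. Since $M(E)$ is torsion-free, the Chern character shows that $\gamma$ acts on $M(E)$ as the Adams operation $\psi^{\chi(\gamma)}$.

The group $D$ has cohomological dimension $2$, and $\widetilde K^{-1}(E)=0$. So the descent spectral sequence \cite{DF1} gives an exact sequence, natural in $E$,
$$0\to H^2(D,M(E)(1))\to L(E)\to M(E).$$
By Tate's local duality, the left-hand term is the group of coinvariants $M(E)_D$. The image of $\mu$ in $L(S^{18})$ is torsion, so it lies in $M(S^{18})_D$. It remains to show that $\kappa^*:M(S^{18})_D\to M(E_0)_D$ is zero.

The reduced $K$-group of the Cayley plane has a basis $v,v^2$. We have $\psi^2v=16v+av^2$ with $a$ odd, and $\psi^3v=81v+bv^2$. As in \cite{AA}, the identity $\psi^2\psi^3=\psi^3\psi^2$ gives $16\cdot15\,b=81\cdot80\,a$. So $b$ is odd. Let $v_1,v_2\in M(E_0)$ be the double suspensions of $v$ and $v^2$. Then $v_2$ generates the image of $\kappa^*$, and
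$$\psi^{-1}=-1,\qquad\psi^3v_1=3^5v_1+3b\,v_2 .$$
The character $\chi$ is onto. So the first relation shows that $2$ annihilates $M(E_0)_D$, and the second then shows that $v_2=0$ in this group.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{integral} and of Corollary \ref{SW}}\label{last}

We use two facts about $SL_n(\Z)$ and $SL_n(\Z[1/2])$ for $n\ge3$. Their classifying spaces have models with finite skeleta \cite{BorelSerre}. Each of their subgroups of finite index contains a principal congruence subgroup \cite{BMS}. In particular, a subgroup of finite index in $SL_n(\Z[1/2])$ contains $\Gamma_n(N)$ for some {\sl odd} $N\geq3$.

\medskip
{\bf Proof of Theorem \ref{sharp}.}
Assume (2). The holonomy of a flat oriented bundle of rank $n$ can be rescaled into $G=SL_n(\R)$ without changing the bundle. The canonical vector bundle over $\cF_G$ comes from $SU(n)/SO(n)$, so its complexification is trivial. The skeleta of $\cF_G$ are even complexes. Theorem \ref{main} therefore gives (1).

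Assume (1). Let $\xi$ be a bundle as in (2), over an even complex $E$ of dimension $d\geq2$. Replace $T$ by its $d$-th Postnikov stage, and take $n\ge n_0$ as in Lemma \ref{compare}. By (1), $c$ vanishes on a finite cover of a finite $(d+1)$-skeleton of $BSL_n(\Z[1/2])$. It therefore vanishes on $B\Gamma_n(N)$ for some odd $N$. Lemma \ref{lift} provides an $x$ with $x_\R=\xi$ and with zero reduction modulo every power of $N$. By Lemma \ref{compare}, $c$ vanishes on $\xi$. \hfill$\square$

\medskip
{\bf Proof of Corollary \ref{SW}.}
Every bundle is orientable on a double cover, so Theorem \ref{sharp} applies. Over an even complex the odd Stiefel--Whitney classes vanish. If moreover $\xi\otimes\C$ is stably trivial, then $w(\xi)^2=w(\xi\oplus\xi)=1$. So every element of the ideal vanishes virtually on flat bundles.

Conversely, the Lagrangian Grassmannian $Sp(g)/U(g)$ is an even complex. Its tautological complex bundle $V$ has $V\oplus\overline V$ trivial. So the underlying real bundle has trivial complexification, and its class $w_{2i}$ is $c_i(V)$ modulo $2$. We have
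$$H^*(Sp(g)/U(g),\F_2)=\F_2[c_1,\dots,c_g]/(c_1^2,\dots,c_g^2).$$
Thus a polynomial outside the ideal is non-zero on this bundle when $g$ is large. \hfill$\square$

\medskip
{\bf Proof of Theorem \ref{integral}.}
Let $\xi$ generate $\pi_{18}BO=\Z/2$. Its complexification is zero. Lemma \ref{lift} gives $\mu\in K_{18}(\Z)$ with $2\mu=0$ and $\mu_\R=\xi$. By Lemmas \ref{lift} and \ref{local}, the class $x=\kappa^*\mu$ has zero reduction modulo every positive integer. On the other hand, the sequence
$$0=\pi_{11}BO\to\pi_{18}BO\xrightarrow{\ \kappa^*\ }\widetilde{KO}^0(E_0)$$
is exact, so $x_\R\ne0$.

Let $c$ be the map from $BSO$ to its $18$-th Postnikov stage. It does not vanish on $x_\R$. Take $d=18$ and $n\ge n_0$. By Lemma \ref{compare}, $c$ does not vanish on $B\Gamma_n(N)$ for any $N\geq3$. Hence it does not vanish on $B\Gamma$ for any subgroup $\Gamma$ of finite index in $SL_n(\Z)$, nor on the $19$-skeleton of $B\Gamma$. \hfill$\square$

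\medskip
Finally, we show that Theorem \ref{main} fails for $T=K(\Z,3)$. The integral Bockstein $\beta w_2$ vanishes on every even complex. Take $n$ large and $N\ge3$ odd. Lemmas \ref{compare} and \ref{lift}, with $E=S^2$, give $w_2\ne0$ on $\Gamma_n(N)$. The group $H^2(\Gamma_n(N),\Z)$ is finite \cite{Borel}, and its order is odd \cite{LS}. So $w_2$ is not the reduction of an integral class. Thus $\beta w_2$ is non-zero on every subgroup of finite index in $SL_n(\Z[1/2])$, although its reduction $w_3$ vanishes virtually.

\end{document}
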